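\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\wc}{\mathbf c}
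\newcommand{\we}{\mathbf e}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The full Freidlin--Wentzell large deviation principle\\ for Markov cocycles with arbitrary attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the full Freidlin--Wentzell large deviation principle (LDP) for stationary measures of dissipative Markov cocycles, with no hypothesis on the attractor of the limiting dynamics. The environment is required to explore a convex set of forces acting on the determining modes. Its amplitude can be arbitrarily small, and only countably many amplitudes are excluded.

Such an environment leaves finitely many minimal invariant sets. For almost every sample of the environment, the rate function is the minimum of their pullback quasipotentials, each raised by a deterministic weight given by a spanning tree formula. The weights identify the states that survive in the zero noise limit. The main new tool is a Lipschitz bound for the minimal action as a function of the environment, which is uniform in the length of the time interval.

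The result applies to the two-dimensional Navier--Stokes equations on a bounded domain, at every viscosity and for every mean force, and to damped Sine--Gordon equations. The environment can be, for instance, a finite Markov chain.
\end{abstract}

\tableofcontents

\section{Introduction}

A dissipative system perturbed by a small noise usually has a single stationary measure, however many attractors the unperturbed system has. The Freidlin--Wentzell theory describes this measure on the logarithmic scale and tells which attractor survives as the noise vanishes. Its standing hypothesis is that the limit sets of the unperturbed system form finitely many classes, inside each of which motion costs nothing \cite[Chapter 6]{FW}. For a fluid at large Reynolds number there is no known way to check this. We show that no such hypothesis is needed in a sufficiently random environment, even one of arbitrarily small amplitude.

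We use the framework of Liu, Lu, Shi and Wang \cite{LLSW}. The environment is an ergodic invertible measure-preserving flow $(\Sigma,\beta_t,m)$, which enters the drift of an equation driven by an additive noise of intensity $\sqrt\eps$. Once the sample $\sigma\in\Sigma$ is fixed, the transition operators $P_t^\sigma$ form a Markov cocycle. A stationary measure is a family with
\[
\mu_\sigma^\eps P_t^\sigma=\mu^\eps_{\beta_t\sigma},\qquad t\ge0 .
\]
The problem is to find the large deviations of $\mu_\sigma^\eps$ as $\eps\to0$, for a typical fixed $\sigma$.

\subsection{The Freidlin--Wentzell large deviation principle}

For SPDEs, matching upper and lower bounds are known mainly when the limiting equation has one attracting equilibrium; see \cite{Sow,CR,BC} and the recent general results \cite{BFZ,CSX}. Martirosyan \cite{Mar1} treated damped wave equations with finitely many equilibria. For the Navier--Stokes equations with a general force he obtained an upper bound \cite{Mar2}. In finite dimensions, Puhalskii \cite{Puh} extended the Freidlin--Wentzell formula to certain systems with infinitely many equilibria.

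For Markov cocycles, the paper \cite{LLSW} constructs $\mu^\eps_\sigma$, proves exponential mixing, and proves an upper bound in terms of the quasipotential $E_{\Ac(\sigma)}$ of the pullback attractor $\Ac(\sigma)$. The lower bound is obtained there when $\Ac(\sigma)$ is a single point. This restriction is not merely technical. The function $E_{\Ac(\sigma)}$ vanishes on the whole attractor, unstable parts included, so it cannot decide between competing stable states. Our main result supplies the correct rate function. Informally it reads as follows.

\begin{THM}\label{t.A}
Consider a dissipative system in which both the noise and the environment act on the determining modes. Suppose that the environment takes values in a convex set $\rho\Kc$ and produces every finite pattern of such values with subpolynomial gaps. Then the noiseless system has finitely many minimal sets $M_1,\dots,M_\ell$ that are invariant under all environments. For every amplitude $\rho$ outside a countable set, the stationary measures satisfy the full LDP with the good rate function
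\[
I_\sigma(u)=\min_{1\le i\le\ell}\big(w_i+E_i(\sigma,u)\big).
\]
Here $E_i(\sigma,\cdot)$ is the pullback quasipotential of $M_i$. The constants $w_i$ depend on the environment only through the set $\rho\Kc$.
\end{THM}

The precise statement is Theorem \ref{t.main}. We call the sets $M_i$ \emph{wells}. The dynamics inside and between the wells may be chaotic.

It is classical that bounded nondegenerate noise leaves finitely many minimal sets, and that these behave well for all but countably many amplitudes; see Colonius--Kliemann \cite{CK} and Ara\'ujo \cite{Ara}. That theory treats the environment as a control which can be chosen freely. Here the environment is fixed, and this is the main difficulty. Two solutions in the same well see the same force and need not ever approach each other, so a well might split into many pieces separated by positive barriers. The same might happen to the unstable sets through which transitions pass.

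We exclude this in Proposition \ref{p.reset}. The minimal action over $n$ time steps is a Lipschitz function of the environment for the $\ell^2$ norm, with a constant independent of $n$. A Lipschitz function of many variables is almost constant along some line parallel to a coordinate axis. Hence there is a finite pattern of the environment containing a window whose content hardly affects the minimal action. When this pattern occurs, the system can do whatever it could have done had the environment in the window been chosen in its favour.

It remains to balance the masses of the wells over exponentially long times. The Freidlin--Wentzell lemmas on Markov chains concern time-homogeneous chains. We replace them with Lemma \ref{l.chain}, which controls the law of an inhomogeneous chain at a given time.

\subsection{Applications to SPDEs}

On a smooth bounded domain $D\subset\mathbb R^2$ consider the Navier--Stokes equations with no-slip boundary condition,
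\begin{equation}\label{e.ns}
du+\big(\nu Au+B(u,u)\big)dt=\big(f+\rho F(\beta_t\sigma)\big)dt+\sqrt\eps\,Q\,dW .
\end{equation}
Our second example is the damped Sine--Gordon equation on a smooth bounded domain,
\begin{equation}\label{e.sg}
\partial_{tt}u+\alpha\partial_tu+Au+\varsigma\sin u=f+\rho F(\beta_t\sigma)+\sqrt\eps\,Q\dot W .
\end{equation}
Let $e_j$ be the eigenfunctions of $A$. The simplest admissible environment is the telegraph force
\begin{equation}\label{e.tel}
F(\beta_t\sigma)=N^{-1/2}\sum_{j=1}^N\chi_j(t)e_j ,
\end{equation}
where the $\chi_j$ are independent stationary Markov chains jumping between $1$ and $-1$.

\begin{THM}\label{t.B}
Fix the domain, the force $f$, and the parameters $\nu>0$, or $\alpha>0$ and $\varsigma\in\mathbb R$. There is $N$ with the following property. Suppose that the range of $Q$ contains $e_1,\dots,e_N$, and that $F$ is given by \eqref{e.tel} or, more generally, satisfies Assumption \ref{a.env}. Then for all but countably many $\rho\in(0,1)$ and for $m$-a.e.\ $\sigma$, the stationary measures of \eqref{e.ns} or \eqref{e.sg} satisfy
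\[
-\inf_{\operatorname{int}\Gamma}I_\sigma\le\liminf_{\eps\to0}\eps\ln\mu^\eps_\sigma(\Gamma)\le\limsup_{\eps\to0}\eps\ln\mu^\eps_\sigma(\Gamma)\le-\inf_{\overline\Gamma}I_\sigma
\]
for every Borel set $\Gamma$, with $I_\sigma$ as in Theorem \ref{t.A}. The averaged measures $\int\mu_\sigma^\eps\,m(d\sigma)$ also satisfy a full LDP.
\end{THM}

As $\eps\to0$, the measures $\mu^\eps_\sigma$ concentrate on the pullback attractors of the wells with $w_i=0$. If there are two or more wells, then $I_\sigma\ne E_{\Ac(\sigma)}$ (Remark \ref{r.compare}).

The theorem has limits. It does not cover $\rho=0$, nor periodic or quasi-periodic environments, and we do not decide whether exceptional amplitudes really occur. Unlike \cite{LLSW}, we take $F$ bounded and $Q$ independent of the environment.

\section{An abstract Freidlin--Wentzell principle}\label{s.abs}

Let $X$ and $Z$ be separable Banach spaces, and let $B_R$ be the closed ball of radius $R$ about $0$ in $X$. Let $\xi_n$ be independent centred Gaussian vectors in $Z$ with a common law, whose Cameron--Martin space is $(\Hc,|\cdot|)$. Closed balls of $\Hc$ are compact in $Z$. Let $\Kc\subset Z$ be compact and convex with $0\in\Kc$, and put
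\[
\Gc=\{g\in\Kc\cap\Hc:|g|\le1\}.
\]
Given a map $S:X\times Z\to X$, an amplitude $\rho\in(0,1)$ and an environment $\eta=(\eta_n)_{n<0}$ in $\Kc$, we study the chain
\begin{equation}\label{e.chain}
u_{n+1}=S(u_n,\rho\eta_n+\sqrt\eps\,\xi_n).
\end{equation}

\begin{assumption}\label{a.main}
There are $\kappa\in(0,1)$ and $C_0,C_1,C_2,h_0>0$ such that the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item Regularity and compactness: $S$ is Lipschitz on bounded sets. For some linear operator $L$ on $X$ with $\|L\|<1$, the map $(x,z)\mapsto S(x,z)-Lx$ sends the product of any bounded set and any compact set to a relatively compact set.
\item Dissipativity: $\|S(x,a+h)\|\le\kappa\|x\|+C_0+C_1|h|$ for $x\in X$, $a\in\Kc$, $h\in\Hc$.
\item Determining modes: there is $R_0>C_0/(1-\kappa)$ such that, whenever $x\in B_{R_0}$, $y\in X$, $a\in\Kc$ and $|h|\le h_0$, some $g\in C_2\|x-y\|\,\Gc$ satisfies
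\[
\|S(y,a+h+g)-S(x,a+h)\|\le\kappa\|x-y\| .
\]
\end{enumerate}
\end{assumption}

The correction $g$ in (H3) lies in a multiple of $\Gc$. It can therefore be charged either to the noise or to the environment, and we shall use both options.

A \emph{stationary family} along $\eta$ is a family of probability measures $(\mu_n^\eps)_{n\le0}$ such that \eqref{e.chain} carries $\mu^\eps_n$ to $\mu^\eps_{n+1}$. We always require
\begin{equation}\label{e.tight}
\lim_{R\to\infty}\limsup_{\eps\to0}\eps\ln\sup_{n\le0}\mu_n^\eps(B_R^c)=-\infty ,
\end{equation}
and we write $(u_n)_{n\le0}$ for the Markov chain with these marginals.

\begin{defn}
A \emph{pattern} is a nonempty relatively open set $G\subset(\rho\Kc)^l$, for some $l\ge1$. It \emph{occurs} at time $n$ if $(\rho\eta_n,\dots,\rho\eta_{n+l-1})\in G$. The environment $\eta$ is \emph{recurrent} if, for every pattern $G$, every $\gamma>0$ and all large $t$, each subinterval of $[-t,0]$ of length $t^\gamma$ contains an occurrence of $G$.
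\end{defn}

Recurrence does not depend on $\rho$. We now define the rate function. For $\wa=(a_0,\dots,a_{n-1})\in\Kc^n$ and $h\in\Hc^n$, let $S^h_{\wa}x$ be the endpoint of the controlled path
\[
x_0=x,\qquad x_{k+1}=S(x_k,a_k+h_k).
\]
Its action is $J(h)=\frac12\sum_k|h_k|^2$. We write $S_{\wa}=S^0_{\wa}$, and $\wa\wb$ for $\wa$ followed by $\wb$.

Put $\Wc_{\rho,p}=\bigcup_{n\ge0}(\rho\Kc)^{np}$. A \emph{$p$-well} is a minimal element among the nonempty compact sets $M$ with $S_{\wa}M\subset M$ for all $\wa\in\Wc_{\rho,p}$. By Lemma \ref{l.wells}, the number of $p$-wells is bounded in $p$. Let $p$ be the least integer for which this number is maximal; in the applications $p=1$. The corresponding sets $M_1,\dots,M_\ell$ are the \emph{wells}, their union is $\Mc$, and the elements of $\Wc_{\rho,p}$ are \emph{words}.

Let $\we_n=(\rho\eta_{-n},\dots,\rho\eta_{-1})$. The free and the pullback quasipotentials of $M_i$ are
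\begin{align}
\bar E_i(z)&=\lim_{r\downarrow0}\ \inf\big\{J(h):\wa\in\Wc_{\rho,p},\ x\in M_i,\ \|S_{\wa}^hx-z\|<r\big\},\label{e.Ebar}\\
E_i(\eta,z)&=\lim_{r\downarrow0}\ \liminf_{n\to\infty,\ p\mid n}\ \inf\big\{J(h):x\in M_i,\ \|S_{\we_n}^hx-z\|<r\big\}.\label{e.E}
\end{align}
Finally, set
\begin{equation}\label{e.w}
v_{ij}=\inf_{M_j}\bar E_i,\qquad W_i=\min_{\mathcal T}\sum_{(j\to k)\in\mathcal T}v_{jk},\qquad w_i=W_i-\min_jW_j ,
\end{equation}
where $\mathcal T$ runs over the spanning trees of $\{1,\dots,\ell\}$ directed towards $i$.

\begin{thm}\label{t.main}
Under Assumption \ref{a.main} there is a countable set $\Nu\subset(0,1)$, depending only on $S$, $\Kc$ and the Gaussian law, with the following property. If $\rho\notin\Nu$ and $\eta$ is recurrent, then for every stationary family the measures $\mu_0^\eps$ satisfy the LDP in $X$ with speed $1/\eps$ and good rate function
\[
I_\eta=\min_{1\le i\le\ell}\big(w_i+E_i(\eta,\cdot)\big).
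\]
Moreover,
\begin{equation}\label{e.zero}
\{I_\eta=0\}=\bigcup_{i:\,w_i=0}\Ac_i(\eta),\qquad\text{where }\ \Ac_i(\eta)=\bigcap_{p\mid n}S_{\we_n}M_i .
\end{equation}
\end{thm}

\begin{cor}\label{c.random}
Let Assumption \ref{a.main} hold and let $\rho\notin\Nu$. Let $\eta$ be a stationary random sequence, independent of the noise, for which the waiting time for each pattern has finite moments of all orders. Then $\eta$ is almost surely recurrent. If the stationary families are measurable in $\eta$ and satisfy \eqref{e.tight} uniformly in $\eta$, then the averages of $\mu_0^\eps$ over $\eta$ satisfy the LDP with good rate function $\min_i(w_i+\bar E_i)$.
\end{cor}

The proofs occupy the rest of this section.

\subsection{Tracking and value functions}

We first show that a controlled path with small errors can be followed by an exact one, for an unlimited time. This is a version of the tracking estimates of \cite{Mar2,LLSW} in which errors are allowed at every step.

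\begin{lem}\label{l.track}
For every $R>0$ there are $r_R,C_R>0$, independent of $n$, with the following property. Let $\wa\in\Kc^n$, $J(h)\le R$, $x_0\in B_R$ and
\begin{equation}\label{e.pseudo}
x_{k+1}=S(x_k,a_k+h_k+z_k)+b_k,\qquad d_k:=\|z_k\|+\|b_k\|\le r_R .
\end{equation}
Then $x_k\in B_{C_R}$ for all $k$. If $\|y_0-x_0\|\le r_R$, there are $g_k\in C_2\|x_k-y_k\|\Gc$ such that the path $y_{k+1}=S(y_k,a_k+h_k+g_k)$ satisfies
\begin{equation}\label{e.track}
\|x_k-y_k\|\le C_R\Big(\kappa^k\|x_0-y_0\|+\sum_{j<k}\kappa^{k-j}d_j\Big).
\end{equation}
\end{lem}

\begin{proof}
Choose $c>0$ with $R_1:=(C_0+c)/(1-\kappa)<R_0$, and put
\[
s_k=\kappa^kR+C_1\sum_{j<k}\kappa^{k-1-j}|h_j| .
\]
The $\ell^2$ norm of $(s_k)$ is at most a constant $R'$ depending only on $R$. Let $\Lambda\ge1$ be a Lipschitz constant of $S$ on the product of $B_{R_0+R'+1}$ and the $1$-neighbourhood of $\Kc+\{|h|^2\le2R\}$. If $r_R\le\min(1,c/\Lambda)$, then (H2) and induction give $\|x_k\|\le R_1+s_k$. This proves the first assertion.

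It also shows that the number of indices with $\|x_k\|>R_0$ or $|h_k|>h_0$ is at most a constant $n_R$. At these indices put $g_k=0$, and at the others take $g_k$ from (H3). As long as $\Delta_k=\|x_k-y_k\|\le1$, we have
\[
\Delta_{k+1}\le\Lambda_k\Delta_k+\Lambda d_k ,
\]
where $\Lambda_k=\Lambda$ at the exceptional indices and $\Lambda_k=\kappa$ otherwise. This gives \eqref{e.track} with the constant $(\Lambda/\kappa)^{n_R+1}$. For small $r_R$, the bound \eqref{e.track} keeps $\Delta_k\le1$.
\end{proof}

Let $\Cc$ be a compact set containing $0$ and all points $S(x,a+h)-Lx$ with $x\in B_{C_R}$, $a\in\Kc$, $|h|^2\le2R$. The set $\Cc_R=\{\sum_{k\ge0}L^kc_k:c_k\in\Cc\}$ is compact, and
\begin{equation}\label{e.comp}
S^h_{\wa}x\in L^nx+\Cc_R\qquad\text{for }x\in B_R,\ \wa\in\Kc^n,\ J(h)\le R .
\end{equation}
In particular, all paths of bounded action starting in a given compact set stay in one compact set.

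Let $\Lc$ be the class of bounded functions on $X$ that are Lipschitz on bounded sets. For bounded continuous $\varphi$, define the value function
\[
T_{\wa}\varphi(x)=\inf_h\big\{J(h)+\varphi(S^h_{\wa}x)\big\}.
\]
Then $T_{\wa\wb}=T_{\wa}T_{\wb}$ and $\inf\varphi\le T_{\wa}\varphi\le\varphi\circ S_{\wa}$. Only controls with $J(h)\le2\|\varphi\|_\infty$ matter in the infimum.

\begin{lem}\label{l.lip}
For $\varphi\in\Lc$ and $R>0$ there is $C$, independent of $n$, such that
\[
|T_{\wa}\varphi(x)-T_{\wa'}\varphi(x')|\le C\Big(\|x-x'\|+\Big(\sum_{k<n}\|a_k-a'_k\|^2\Big)^{1/2}\Big)
\]
for all $x,x'\in B_R$ and $\wa,\wa'\in\Kc^n$.
\end{lem}

\begin{proof}
Let $\Delta$ be the quantity in the outer parentheses. Since $B_R\times\Kc^n$ is convex, we may assume that $\Delta$ is small. A path from $x'$ along $\wa'$, with control $h$ and $J(h)\le2\|\varphi\|_\infty$, has the form \eqref{e.pseudo} with $z_k=a_k'-a_k$ and $b_k=0$. Track it from $y_0=x$. By \eqref{e.track} and Young's inequality for convolutions,
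\[
\Big(\sum_k|g_k|^2\Big)^{1/2}+\|x_n-y_n\|\le C\Delta .
\]
Hence $J(h+g)+\varphi(y_n)\le J(h)+\varphi(x_n)+C'\Delta$. Take the infimum over $h$, and then exchange the roles of $(x,\wa)$ and $(x',\wa')$.
\end{proof}

\subsection{Wells and regular amplitudes}

\begin{lem}\label{l.wells}
Let $\rho\in(0,1)$.
\begin{enumerate}[label=(\arabic*)]
\item For every $p\ge1$ and $x\in X$, the closure of $\{S_{\wa}x:\wa\in\Wc_{\rho,p}\}$ contains a $p$-well. If $x$ lies in a $p$-well, this closure is that well.
\item All $p$-wells lie in $B_{R_0}\cap\Cc_{R_0}$, and two distinct $p$-wells are at distance at least $\rho/C_2$. Thus their number is bounded in $p$.
\item If $p$ maximizes this number, each $p$-well is a $kp$-well for all $k\ge1$. Moreover, all $v_{ij}$ are finite.
\end{enumerate}
\end{lem}

\begin{proof}
The closure in (1) is invariant, and it is compact by \eqref{e.comp}. Zorn's lemma gives (1).

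Put $\Rc Y=S(Y\times\rho\Kc)$. If $M$ is a $p$-well, then $\Rc^pM$ is a compact invariant subset of $M$, so $\Rc^{np}M=M$ for all $n$. Letting $n\to\infty$ in (H2) and \eqref{e.comp} gives $M\subset B_{R_0}\cap\Cc_{R_0}$.

Let $x_0\in M$ and $y_0\in M'$, where $M'$ is a $p$-well. The orbit $x_{k+1}=S(x_k,0)$ stays in $B_{R_0}$. By (H3) there is a path $y_{k+1}=S(y_k,g_k)$ with
\begin{equation}\label{e.sync}
\|x_k-y_k\|\le\kappa^k\|x_0-y_0\|,\qquad g_k\in C_2\kappa^k\|x_0-y_0\|\,\Gc .
\end{equation}
If $C_2\|x_0-y_0\|\le\rho$, then $g_k\in\rho\Kc$, and so $y_{np}\in M'$ for all $n$. Since $x_{np}\in M$, the two compact sets meet, and hence coincide. This proves (2). Regarding $(g_k)$ instead as a control, of finite action, we see that $v_{ij}<\infty$.

Each $p$-well $M$ contains a $kp$-well $M'$. If $p$ maximizes the number of wells, it contains exactly one. The set $\Rc^pM'\subset M$ is compact and invariant under $\Rc^{kp}$, so it contains $M'$. Therefore
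\[
M'\subset\Rc^pM'\subset\dots\subset\Rc^{kp}M'\subset M' .
\]
Thus $M'$ is invariant under $\Rc^p$, and $M'=M$.
\end{proof}

From now on $p$ is the integer fixed before Theorem \ref{t.main}. \emph{Lengths of patterns, and the times at which paths are observed, are multiples of $p$.} We write $|\wa|$ for the length of a word.

For $\varphi\in\Lc$, the function $\inf_{\wa}T_{\wa}\varphi$, with the infimum over all words, is continuous by Lemma \ref{l.lip}. It does not decrease when $x$ is replaced by $S_{\wb}x$. By Lemma \ref{l.wells}(1) it is constant on each $M_i$, and we denote this constant by $\bar T_i\varphi$. Clearly
\begin{equation}\label{e.mono}
\bar T_i\varphi\le\bar T_i(T_{\wa}\varphi)\le\min_{M_i}T_{\wa}\varphi\le\max_{M_i}T_{\wa}\varphi\le\max_{M_i}\varphi .
\end{equation}
The functions \eqref{e.Ebar} and \eqref{e.E} are lower semicontinuous by construction, and have compact level sets by \eqref{e.comp}. Also
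\begin{equation}\label{e.dual}
\bar T_i\varphi=\min_X(\bar E_i+\varphi),\qquad\liminf_{n\to\infty}\min_{M_i}T_{\we_n}\varphi=\min_X\big(E_i(\eta,\cdot)+\varphi\big).
\end{equation}
In both identities, ``$\le$'' follows from the definitions. For ``$\ge$'', take a limit point of the endpoints of almost optimal paths.

The next lemma says that $\bar T_i\psi$ can be almost attained with words of a single length.

\begin{lem}\label{l.length}
Let $\psi\in\Lc$ and $\delta>0$. For all large $n$, all $i$ and all $x\in M_i$, there is a word $\wa$ of length $n$ with $T_{\wa}\psi(x)\le\bar T_i\psi+\delta$.
\end{lem}

\begin{proof}
Let $r>0$ be small. By compactness there are $z\in M_i$ and $l\in p\mathbb N$ such that $l$ iterations of $S(\cdot,0)$ bring $z$ back within distance $r$ of itself. Jumping back to $z$ every $l$ steps gives a periodic sequence of the form \eqref{e.pseudo}. We track it, charging the corrections $g_k$ to the environment. This shows that, for every $k$, each point within $r$ of $z$ is led within $Cr$ of $z$ by some word of length $kl$. The constant $C$ does not depend on $r$, $k$ or $l$.

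Since $M_i$ is an $l$-well, every $x\in M_i$ is led within $r$ of $z$ by a word whose length is a multiple of $l$. By compactness these lengths can be taken bounded. Hence there is one length $n_1$ in which every $x\in M_i$ can be led within $Cr$ of $z$. Append a word $\wb$ with $T_{\wb}\psi(z)\le\bar T_i\psi+\delta/2$. For small $r$, Lemma \ref{l.lip} gives the claim with $n=n_1+|\wb|$. Larger $n$ are handled by first applying an arbitrary word, which keeps $x$ in $M_i$.
\end{proof}

We now define the exceptional set $\Nu$. Choose one point in each $p'$-well, for every $p'\ge1$ and every rational amplitude, and let $X_0$ be the resulting countable set. A well is invariant for all smaller amplitudes, so it contains a point of $X_0$. For $x\in X_0$, $p'\ge1$ and bounded continuous $\varphi$, the functions
\begin{equation}\label{e.reg}
\rho\mapsto\inf_{\wa\in\Wc_{\rho,p'}}T_{\wa}\varphi(x),\qquad\rho\mapsto\inf_{\wa\in\Wc_{\rho,p'}}\varphi(S_{\wa}x)
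\end{equation}
are nonincreasing on $(0,1)$. Let $\Nu$ be the set of amplitudes at which at least one of them is discontinuous.

Among the $\varphi$ with $\|\varphi\|_\infty\le k$, these functions depend in a $1$-Lipschitz way on the restriction of $\varphi$ to a compact set determined by $x$ and $k$. The space of such restrictions is separable. So the functions \eqref{e.reg} are uniform limits of countably many of them, and $\Nu$ is countable.

For $\rho\notin\Nu$, small errors give no advantage, however long they are allowed to accumulate.

\begin{lem}\label{l.robust}
Let $\rho\notin\Nu$, $\varphi\in\Lc$ and $\delta>0$. There is $r>0$ such that, for every word $\wa$ of any length $n$ and every path
\[
x_{k+1}=S(x_k,a_k+h_k+z_k),\qquad\|z_k\|\le r,\qquad\dist(x_0,M_i)\le r,
\]
we have $J(h)+\varphi(x_n)\ge\bar T_i\varphi-\delta$. If $h=0$, then also $\dist(x_n,M_i)<\delta$.
\end{lem}

\begin{proof}
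We may assume that $J(h)\le2\|\varphi\|_\infty$. Take $x\in X_0\cap M_i$. Precede the given path by an uncontrolled path from $x$ that ends within $2r$ of $x_0$, followed by a jump to $x_0$. Track the whole sequence from $x$, charging the corrections to the environment. By convexity,
\[
a_k+g_k\in\rho\Kc+Cr\Gc\subset(\rho+Cr)\Kc .
\]
We obtain an exact path from $x$, along an element of $\Wc_{\rho+Cr,p}$, which has action $J(h)$ and ends within $Cr$ of $x_n$. The first assertion follows from the continuity at $\rho$ of the first function in \eqref{e.reg}. For the second, use the second function in \eqref{e.reg} with the test function $-\min(1,\dist(\cdot,M_i))$. At amplitude $\rho$ its value is $0$.
\end{proof}

\subsection{Reset patterns}

The next proposition is the heart of the proof. On the right of \eqref{e.reset}, one may choose the starting point and a preliminary stretch of the environment. On the left there is no such freedom.

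\begin{prop}\label{p.reset}
For $\varphi\in\Lc$ and $\delta>0$ there is a pattern $G$ such that
\begin{equation}\label{e.reset}
\max_{M_i}T_{\wa\wb}\varphi\le\bar T_i(T_{\wa\wb}\varphi)+\delta
\end{equation}
for all $\wa\in G$, all words $\wb$ and all $i$.
\end{prop}

\begin{proof}
By Lemma \ref{l.lip}, both sides are Lipschitz in $\wa$, uniformly in $\wb$. It therefore suffices to find a single word $\wa$ for which \eqref{e.reset} holds with $9\delta$ in place of $\delta$.

{\it Step 1: Reduction to finitely many functions.}
Let $\Psi=\{T_{\wb}\varphi:\wb\text{ a word}\}$. This family is uniformly bounded, equi-Lipschitz on bounded sets, and stable under every $T_{\wa}$ with $\wa$ a word. Let $\Cc$ be a compact set containing all paths from $\Mc$ of action at most $2\|\varphi\|_\infty$. For $x\in\Mc$ and $\psi,\psi'\in\Psi$,
\[
|T_{\wa}\psi(x)-T_{\wa}\psi'(x)|\le\sup_{\Cc}|\psi-\psi'| .
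\]
By the Arzel\`a--Ascoli theorem, there is a finite $\Psi_0\subset\Psi$ that is $\delta$-dense in $\Psi$ for the uniform norm on $\Cc$. By Lemma \ref{l.lip}, there is then a finite $\Mc_0\subset\Mc$ such that every $(x,\psi)\in\Mc\times\Psi$ has a partner $(x',\psi')\in\Mc_0\times\Psi_0$ with
\begin{equation}\label{e.net}
|T_{\wa}\psi(x)-T_{\wa}\psi'(x')|\le2\delta\qquad\text{for all words }\wa .
\end{equation}

{\it Step 2: A curve of windows.}
Apply Lemma \ref{l.length} to the elements of $\Psi_0$, with a common length $l$. For every $\psi\in\Psi$ and $y\in M_i$, some $\wc\in(\rho\Kc)^l$ then satisfies $T_{\wc}\psi(y)\le\bar T_i\psi+3\delta$. The set $(\rho\Kc)^l$ is compact and convex. Let $\wc:[0,1]\to(\rho\Kc)^l$ be a polygonal curve passing through a sufficiently fine finite net. By Lemma \ref{l.lip},
\begin{equation}\label{e.curve}
\min_{0\le t\le1}T_{\wc(t)}\psi(y)\le\bar T_i\psi+4\delta,\qquad\psi\in\Psi,\ y\in M_i,\ 1\le i\le\ell .
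\end{equation}

{\it Step 3: A window of small influence.}
For $s\in[0,1]^n$, put
\[
F_{x,\psi}(s)=T_{\wc(s_1)\cdots\wc(s_n)}\psi(x).
\]
By Lemma \ref{l.lip}, $F_{x,\psi}$ is Lipschitz for the Euclidean norm, with a constant $C$ independent of $n$. Rademacher's theorem gives
\[
\sum_{k=1}^n\int_{[0,1]^n}\ \sum_{(x,\psi)\in\Mc_0\times\Psi_0}|\partial_kF_{x,\psi}|^2\,ds\le C^2|\Mc_0||\Psi_0| .
\]
Take $n\ge C^2|\Mc_0||\Psi_0|/\delta^2$. By Fubini's theorem there are an index $k$ and values of the other coordinates such that
\[
\int_0^1|\partial_kF_{x,\psi}|^2\,ds_k\le\delta^2\qquad\text{for all }(x,\psi)\in\Mc_0\times\Psi_0 .
\]
Each of these functions oscillates by at most $\delta$ along this line. Write the words on the line as $\wa^-\wc(t)\wa^+$. By \eqref{e.net}, the function $t\mapsto T_{\wa^-\wc(t)\wa^+}\psi(x)$ oscillates by at most $5\delta$, for \emph{every} $(x,\psi)\in\Mc\times\Psi$.

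{\it Step 4: Conclusion.}
Put $\wa=\wa^-\wc(0)\wa^+$. Let $x\in M_i$ and $\psi=T_{\wb}\varphi$. Then $y=S_{\wa^-}x\in M_i$ and $T_{\wa^+}\psi\in\Psi$. Using Step 3, then \eqref{e.curve}, then \eqref{e.mono}, we get
\begin{align*}
T_{\wa}\psi(x)&\le\min_tT_{\wa^-\wc(t)\wa^+}\psi(x)+5\delta\le\min_tT_{\wc(t)}(T_{\wa^+}\psi)(y)+5\delta\\
&\le\bar T_i(T_{\wa^+}\psi)+9\delta\le\bar T_i(T_{\wa}\psi)+9\delta .\qedhere
\end{align*}
\end{proof}

\subsection{Transition estimates}

In the rest of the section $\rho\notin\Nu$. Let $P^\eps_{\wa}$ be the transition kernel of \eqref{e.chain} along the word $\wa$. Put
\[
O_i^r=\{x:\dist(x,M_i)<r\},\qquad O^r=\bigcup_iO_i^r .
\]

We need three standard Gaussian estimates \cite{Bog}. Fix $r>0$ and define
\[
j_r(z)=\min\big\{\tfrac12|h|^2:\|z-h\|\le r\big\},
\]
with $\min\emptyset=\infty$. There is $c=c(r)>0$ such that, for small $\eps$, all $h\in\Hc$ and all $s\ge0$,
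\begin{gather}
\Pb(\|\sqrt\eps\xi_0-h\|\le r)\ge\tfrac12e^{-|h|^2/(2\eps)},\label{e.CM}\\
\Pb(j_r(\sqrt\eps\xi_0)>s)\le e^{-s/\eps},\qquad\Pb(j_r(\sqrt\eps\xi_0)>0)\le e^{-c/\eps}.\label{e.Borell}
\end{gather}
These follow from the Cameron--Martin formula, Borell's isoperimetric inequality and Fernique's theorem, respectively.

For $\vartheta\in(0,1)$, the two bounds in \eqref{e.Borell} give $\Pb(j_r>s)\le e^{-((1-\vartheta/2)s+\vartheta c/2)/\eps}$. Hence
\[
\Eb e^{(1-\vartheta)j_r/\eps}\le1+2\vartheta^{-1}e^{-\vartheta c/(2\eps)} .
\]
Let $\Jc_n=\sum_{k<n}j_r(\sqrt\eps\xi_k)$, and note that $\Jc_n\wedge l\le(1-\vartheta)\Jc_n+\vartheta l$. By independence, for any $r,l,\delta>0$ there is $\theta>0$ such that, for small $\eps$,
\begin{equation}\label{e.long}
\Eb e^{(\Jc_n\wedge l)/\eps}\le e^{\delta/\eps}\quad\text{and}\quad\Pb(\Jc_n=0)\ge\tfrac12\qquad\text{for all }n\le e^{\theta/\eps}.
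\end{equation}

\begin{lem}\label{l.trans}
Let $\varphi\in\Lc$ and $\delta>0$.
\begin{enumerate}[label=(\arabic*)]
\item For fixed $n$ and $R$, we have $-\eps\ln P^\eps_{\wa}e^{-\varphi/\eps}(x)\to T_{\wa}\varphi(x)$ as $\eps\to0$, uniformly in $x\in B_R$ and in words of length $n$.
\item There are $r,\theta>0$ such that, for small $\eps$,
\[
P^\eps_{\wa}e^{-\varphi/\eps}(x)\le e^{-(\bar T_i\varphi-\delta)/\eps}\qquad\text{for }x\in O_i^r,\ |\wa|\le e^{\theta/\eps}.
\]
\item There is $r_\delta>0$ with the following property. For every $r'>0$ there are $n_0$ and $\theta>0$ such that, for small $\eps$,
\[
P^\eps_{\wa}(x,O_i^{r'})\ge e^{-\delta/\eps}\qquad\text{for }x\in O_i^{r_\delta},\ n_0\le|\wa|\le e^{\theta/\eps}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $l=2\|\varphi\|_\infty$, and consider the chain started from $x$ at time $0$. Almost surely $\sqrt\eps\xi_k=h_k+z_k$ with $\|z_k\|\le r$ and $J(h)=\Jc_n$.

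(1) The $n$-step map is Lipschitz on bounded sets. Treating the cases $\Jc_n\le l$ and $\Jc_n>l$ separately, we find
\[
\varphi(u_n)\ge T_{\wa}\varphi(x)-\Jc_n\wedge l-Cr .
\]
Together with \eqref{e.long}, this bounds the expectation from above. Conversely, let $h$ be an almost optimal control. By \eqref{e.CM}, with probability at least $2^{-n}e^{-J(h)/\eps}$ every $\sqrt\eps\xi_k$ is within $r$ of $h_k$, and then $\varphi(u_n)\le\varphi(S^h_{\wa}x)+Cr$. Let $\eps\to0$ and then $r\to0$.

(2) For small $r$, Lemma \ref{l.robust} gives $\varphi(u_n)\ge\bar T_i\varphi-\Jc_n\wedge l-\delta/2$, whatever the length $n$. Apply \eqref{e.long}.

(3) Use (H3) along the uncontrolled path issued from a nearest point of $M_i$. We obtain a control of action at most $Cr_\delta^2\le\delta/2$ that leads $x$ within $\kappa^{n_0}r_\delta$ of $M_i$ in $n_0$ steps. Let $r$ be given by Lemma \ref{l.robust} for the tolerance $r'$, and choose $n_0$ with $\kappa^{n_0}r_\delta<r/2$. By \eqref{e.CM}, $u_{n_0}\in O_i^r$ with probability at least $2^{-n_0}e^{-\delta/(2\eps)}$. By \eqref{e.long}, with probability at least $1/2$ all later noises satisfy $\|\sqrt\eps\xi_k\|\le r$. On this event Lemma \ref{l.robust} shows that the chain ends in $O_i^{r'}$.
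\end{proof}

From here on $\eta$ is recurrent. For every pattern $G$, all $b,\theta>0$ and small $\eps$,
\begin{equation}\label{e.occ}
\text{each interval of length $e^{\theta/\eps}$ in $[-e^{b/\eps},0]$ contains an occurrence of $G$ at a time in $p\mathbb Z$.}
\end{equation}
To obtain the correct residue modulo $p$, apply recurrence to $p$ copies of $G$ separated by single unrestricted letters.

\begin{lem}\label{l.hit}
Let $r,b,l>0$, $\theta\in(0,1)$ and $\tau=p\lceil e^{\theta/\eps}\rceil$. For small $\eps$ and all $t\in[-e^{b/\eps},0]$,
\[
\Pb\big(u_s\notin O^r\text{ for all }s\in[t-\tau,t]\cap p\mathbb Z\big)\le e^{-l/\eps}.
\]
\end{lem}

\begin{proof}
By \eqref{e.tight}, choose $R$ such that the chain leaves $B_R$ during $[t-\tau,t]$ with probability at most $\frac12e^{-l/\eps}$. Let $\varphi=\min(1,\dist(\cdot,\Mc)/r)$. Every $T_{\wa}\varphi$ vanishes on $\Mc$. By Lemma \ref{l.lip}, these functions have a common Lipschitz constant $C$ on a ball containing the unit neighbourhood of all the points used below.

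Let $\delta\in(0,1/2)$. By \eqref{e.comp}, a long word $\wa_0$ maps $B_R$ into finitely many balls of radius $\delta$, with centres $x_1,\dots,x_n\in\Cc_R$. By Lemma \ref{l.wells}(1), we can choose words $\wa_1,\dots,\wa_n$ successively so that $S_{\wa_1\cdots\wa_k}x_k$ is within $\delta$ of $\Mc$. Then
\[
T_{\wa_1\cdots\wa_n}\varphi(x_k)\le T_{\wa_{k+1}\cdots\wa_n}\varphi(S_{\wa_1\cdots\wa_k}x_k)\le C\delta ,
\]
and so $T_{\wa_0\cdots\wa_n}\varphi\le2C\delta$ on $B_R$. Taking $\delta$ small, we obtain a pattern $G$ such that $T_{\wa}\varphi\le\theta/8$ on $B_R$ for all $\wa\in G$. Lemma \ref{l.trans}(1) gives
\[
P^\eps_{\wa}(x,O^r)\ge P^\eps_{\wa}e^{-\varphi/\eps}(x)-e^{-1/\eps}\ge e^{-\theta/(4\eps)},\qquad x\in B_R,\ \wa\in G .
\]
By \eqref{e.occ}, the interval $[t-\tau,t]$ contains at least $e^{\theta/(2\eps)}$ disjoint occurrences of $G$. By the Markov property, the probability of staying in $B_R$ and missing $O^r$ at the end of each of them is at most $\exp(-e^{\theta/(4\eps)})$.
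\end{proof}

\subsection{The masses of the wells}

The next lemma compares an inhomogeneous chain with a homogeneous one whose rates agree with its own up to a factor $\Gamma$. It is essential that the loss is polynomial in $\Gamma$ and does not depend on the rates. The statement is a form of the stability problem of Saloff-Coste and Z\'u\~niga \cite{SZ}. Balance of flows across cuts was used for lower bounds of this kind, with respect to the uniform measure, by Touri and Nedi\'c \cite{TN}.

\begin{lem}\label{l.chain}
Let $\ell\ge2$ and $\Gamma\ge1$. Let $\pi$ be the invariant probability of the continuous time chain on $\{1,\dots,\ell\}$ with rates $r_{ij}\ge r_*>0$, $i\ne j$. Let $q(0),\dots,q(n)$ be probability vectors with positive entries such that
\[
q_i(k+1)-q_i(k)=\sum_{j\ne i}\big(\phi_{ji}(k)-\phi_{ij}(k)\big),\qquad\Gamma^{-1}\le\frac{\phi_{ij}(k)}{q_i(k')\,r_{ij}}\le\Gamma\quad\text{for }k'=k,\,k+1 .
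\]
If $e^{-nr_*}<\min_iq_i(0)$, then for all $i$
\[
\Lambda^{-2^{\ell+1}}\pi_i\le q_i(n)\le\Lambda^{2^{\ell+1}}\pi_i,\qquad\Lambda=2\ell\Gamma^2 .
\]
\end{lem}

\begin{proof}
We construct a lower barrier for the mass of every subset. Order the states so that $\pi_1\ge\dots\ge\pi_\ell$. For $A\subset\{1,\dots,\ell\}$, put
\[
\epsilon_i(A)=\sum_{k<i}(2\cdot\mathbf 1_A(k)-1)\,2^{\ell-k},\qquad\Theta(A)=c\sum_{i\in A}\pi_i\Lambda^{\epsilon_i(A)} .
\]
Here $c\in[\Lambda^{-2^\ell},1]$ is chosen so that the full set has $\Theta=1$. The exponent $\epsilon_i(A)$ increases with $A$, depends only on $A\cap\{1,\dots,i-1\}$, and is at most $2^\ell$ in absolute value. In particular $\Theta\le1$.

If $i\in A$ and $j\notin A$, then $\epsilon_j(A)\ge\epsilon_i(A)+1$. Indeed, in the difference of the two sums, the term $k=\min(i,j)$ has the right sign and outweighs all later terms. Put $s_A=c\max_{i\in A}\Lambda^{\epsilon_i(A)}$ for nonempty $A$. Then
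\begin{equation}\label{e.incr}
\Theta(A\cup\{j\})-\Theta(A)\ge\Lambda s_A\pi_j\quad(j\notin A),\qquad\Theta(A)-\Theta(A\setminus\{i\})\le\ell s_A\pi_i\quad(i\in A).
\end{equation}
For the second inequality, note that removing $i$ changes only the terms with index $k\ge i$, and these have $\pi_k\le\pi_i$.

Interpolate $q$ linearly between integer times. Write $q_A=\sum_{i\in A}q_i$ and $b(t)=e^{-r_*(n-t)}$. We claim that
\[
q_A(t)>b(t)\Theta(A)\qquad\text{for all nonempty $A$ and }0\le t<n .
\]
This holds at $t=0$. Suppose that equality first occurs at a time $t<n$, for a set $A$. Then $A$ is a proper subset, because $b(t)<1$. Comparing $A$ with $A\cup\{j\}$ and $A\setminus\{i\}$ through \eqref{e.incr}, we get
\[
q_j(t)\ge b(t)\Lambda s_A\pi_j\quad(j\notin A),\qquad q_i(t)\le b(t)\ell s_A\pi_i\quad(i\in A).
\]
Since $\pi$ is invariant,
\[
c_A:=\sum_{i\in A,\,j\notin A}\pi_ir_{ij}=\sum_{i\in A,\,j\notin A}\pi_jr_{ji} .
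\]
Also $s_Ac_A\ge r_*s_A\pi(A)\ge r_*\Theta(A)$. The left derivative of $q_A$ at $t$ is therefore at least
\[
b(t)s_Ac_A(\Lambda/\Gamma-\ell\Gamma)\ge2r_*b(t)\Theta(A)>b'(t)\Theta(A).
\]
This is impossible at a first contact from above, and the claim follows.

Hence $q_A(n)\ge\Theta(A)$ for all $A$. The lower bound is the case $A=\{i\}$. The upper bound follows by taking for $A$ the complement of $\{i\}$ and applying \eqref{e.incr} to the full set.
\end{proof}

\begin{prop}\label{p.mass}
For every $\delta>0$ and all sufficiently small $r>0$,
\[
\limsup_{\eps\to0}\ \max_i\ \max_{-e^{1/\eps}\le t\le0}\big|\eps\ln\mu_t^\eps(O_i^r)+w_i\big|\le\delta .
\]
\end{prop}

\begin{proof}
Let $\delta<1$, $\bar v=\max v_{ij}$ and $r_{ij}=e^{-v_{ij}/\eps}$. Note that $v_{ii}=0$. All times below lie in $p\mathbb Z\cap[-e^{(\bar v+3)/\eps},0]$. We write $a\lesssim a'$ if $a\le e^{C\delta/\eps}a'$ for small $\eps$, uniformly in these times, with $C$ depending only on $\ell$. We write $a\approx a'$ if both $a\lesssim a'$ and $a'\lesssim a$.

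The radius $r$ is chosen first, small enough that the sets $O_i=O_i^r$ are disjoint. Then we choose $\theta\in(0,\delta)$ small and put $\tau=p\lceil e^{\theta/\eps}\rceil$. Thus $\tau\approx1$.

{\it Step 1: Transitions between wells.}
We claim that, for $x\in O_i$,
\begin{align}
\Pb(u_{s+n}\in O_j\mid u_s=x)&\lesssim r_{ij},\qquad0\le n\le4\tau,\label{e.U}\\
\Pb(u_{s+n}\in O_j\mid u_s=x)&\gtrsim r_{ij},\qquad\tau\le n\le4\tau.\label{e.L}
\end{align}
Let $\varphi_j=\min(\bar v,k\dist(\cdot,M_j))$. By \eqref{e.dual} and compactness of the level sets of $\bar E_i$, we have $\bar T_i\varphi_j\ge v_{ij}-\delta$ for large $k$. For small $r$ we have $\varphi_j\le\delta$ on $O_j$, and \eqref{e.U} follows from Lemma \ref{l.trans}(2).

Now fix such an $r\le r_\delta$, and let $\psi_j=(\bar v+4)\min(1,\dist(\cdot,M_j)/r)$. Each $T_{\wa}\psi_j$ vanishes on $M_j$, so $\bar T_i(T_{\wa}\psi_j)\le v_{ij}$ by \eqref{e.dual}. Proposition \ref{p.reset}, with $\wb$ empty, and Lemma \ref{l.lip} give a pattern $G_j$ and $r'>0$ such that
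\[
T_{\wa}\psi_j\le v_{ij}+2\delta\quad\text{on }O_i^{r'},\qquad\wa\in G_j .
\]
By Lemma \ref{l.trans}(1), for such $\wa$ and for $y\in O_i^{r'}$,
\[
P^\eps_{\wa}(y,O_j)\ge e^{-(v_{ij}+3\delta)/\eps}-e^{-(\bar v+4)/\eps}\gtrsim r_{ij} .
\]
By \eqref{e.occ}, $G_j$ occurs in the middle third of $[s,s+n]$. Use Lemma \ref{l.trans}(3) before this occurrence, to be in $O_i^{r'}$ when it starts. Use it again afterwards, to be in $O_j$ at time $s+n$. This proves \eqref{e.L}.

{\it Step 2: The masses vary slowly.}
For $t\le-\tau$, put
\[
m_j(t)=\max_i\ \max_{t-3\tau\le s\le t-2\tau}\mu_s^\eps(O_i)\,r_{ij} .
\]
By Lemma \ref{l.hit}, the chain visits $O^r$ during $[t-3\tau,t-2\tau]$, except on an event of probability at most $e^{-l/\eps}$, where $l$ is as large as we wish. In particular $m_j(t)\gtrsim e^{-\bar v/\eps}$. For large $l$, events of probability $e^{-l/\eps}$ are therefore negligible compared with every $m_i(t)r_{ij}$. Sum \eqref{e.U} over the time and the well of the visit, and use \eqref{e.L} for the opposite bound. This gives
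\begin{equation}\label{e.slow}
\mu^\eps_s(O_j)\approx m_j(t),\qquad t-\tau\le s\le t+\tau .
\end{equation}

{\it Step 3: Balance of the flows.}
Let $\iota_t$ be the index of the last set $O_i$ visited during $[t-\tau,t]$, with $\iota_t=1$ if there is none. Put
\[
q_i(t)=\Pb(\iota_t=i),\qquad\phi_{ij}(t)=\Pb(\iota_t=i,\ \iota_{t+\tau}=j).
\]
Then $q_i(t+\tau)-q_i(t)=\sum_{j\ne i}(\phi_{ji}(t)-\phi_{ij}(t))$. The event $\{\iota_t=i\}$ contains $\{u_t\in O_i\}$. Up to a negligible event, it is contained in the union of the events $\{u_s\in O_i\}$ with $t-\tau\le s\le t$. Hence \eqref{e.U}--\eqref{e.slow} give
\[
q_i(t)\approx q_i(t+\tau)\approx m_i(t)\approx\mu^\eps_{t+\tau}(O_i),\qquad\phi_{ij}(t)\approx m_i(t)\,r_{ij} .
\]
If $\ell=1$, then $q_1=1$ and the proof is complete. Otherwise apply Lemma \ref{l.chain} to $\lceil e^{(\bar v+1)/\eps}\rceil$ consecutive blocks of length $\tau$, ending at a given time $t\in[-e^{1/\eps},0]$. We take $\Gamma=e^{C\delta/\eps}$ and $r_*=e^{-\bar v/\eps}$. The condition on the initial vector holds because $q_i\gtrsim e^{-\bar v/\eps}$. We obtain $\mu^\eps_t(O_i)\approx\pi_i$.

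By the Markov chain tree formula \cite[Chapter 6, Lemma 3.1]{FW}, $\pi_i$ is proportional to $\sum_{\mathcal T}\prod_{(j\to k)\in\mathcal T}r_{jk}$, with $\mathcal T$ as in \eqref{e.w}. Thus $\eps\ln\pi_i\to-w_i$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{t.main}]
The function $I_\eta$ has compact level sets. By \cite[Theorem 1.2.3 and Corollary 1.2.5]{DE}, the LDP follows once we show that
\begin{equation}\label{e.Laplace}
Y_\eps:=-\eps\ln\int e^{-\varphi/\eps}d\mu_0^\eps\ \longrightarrow\ \min_X(I_\eta+\varphi)
\end{equation}
for every bounded Lipschitz $\varphi$. Put $\psi_n=T_{\we_n}\varphi$.

{\it Step 1: The pullback limit.}
By \eqref{e.mono}, $\bar T_i\psi_n$ is nondecreasing in $n$, $\max_{M_i}\psi_n$ is nonincreasing, and $\min_{M_i}\psi_n$ lies between them. For each $\delta>0$, the pattern of Proposition \ref{p.reset} occurs at some time $-n$. At that time the two monotone sequences differ by at most $\delta$. So they have a common limit $\Lambda_i$, and \eqref{e.dual} gives
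\begin{equation}\label{e.Lambda}
\Lambda_i=\min_X\big(E_i(\eta,\cdot)+\varphi\big).
\end{equation}

{\it Step 2: Lower bound.}
Fix $n$. By stationarity, Lemma \ref{l.trans}(1) and \eqref{e.tight},
\[
Y_\eps=-\eps\ln\int e^{-\psi_n/\eps}d\mu^\eps_{-n}+o(1).
\]
Restrict the integral to $O_i^r$, apply Proposition \ref{p.mass}, and let $r\to0$. This gives
\[
\limsup_{\eps\to0}Y_\eps\le\min_i\big(w_i+\max_{M_i}\psi_n\big).
\]

{\it Step 3: Upper bound.}
Let $\delta>0$. Take $r$ small enough for Proposition \ref{p.mass} and for Lemma \ref{l.trans}(2) with the function $\psi_n$. Then take $\theta<\delta$ small and $\tau=p\lceil e^{\theta/\eps}\rceil$. Decompose according to a visit to $O^r$ during $[-n-\tau,-n]$. By Lemma \ref{l.hit}, for any $l$ and small $\eps$,
\[
\int e^{-\psi_n/\eps}d\mu^\eps_{-n}\le e^{(\|\varphi\|_\infty-l)/\eps}+\sum_i\ \sum_{-n-\tau\le s\le-n}\mu^\eps_s(O_i^r)\,e^{-(\bar T_i\psi_n-\delta)/\eps} .
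\]
Apply Proposition \ref{p.mass}, take $l$ large, and let $\delta\to0$. We get
\begin{equation}\label{e.upper}
\liminf_{\eps\to0}Y_\eps\ge\min_i\big(w_i+\bar T_i\psi_n\big).
\end{equation}
Letting $n\to\infty$ in Steps 2 and 3 shows that $Y_\eps\to\min_i(w_i+\Lambda_i)$. By \eqref{e.Lambda}, this is \eqref{e.Laplace}.

{\it Step 4: The zero set.}
By \eqref{e.E}, $E_i(\eta,\cdot)$ vanishes on $\Ac_i(\eta)$. Conversely, let $E_i(\eta,z)=0$. There are paths along $\we_n$, with $n\to\infty$, that start in $M_i$, have action tending to $0$, and have endpoints tending to $z$. Regard their controls as the errors $z_k$ in Lemma \ref{l.robust}. Their positions at any fixed time $-k\in p\mathbb Z$ then approach $M_i$. By compactness and continuity, $z\in S_{\we_k}M_i$. This proves \eqref{e.zero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.random}]
Fix a pattern $G$ and $\gamma>0$. By stationarity and the moment assumption, the probability that some subinterval of $[-t,0]$ of length $t^\gamma$ misses $G$ decays faster than any power of $t$. The Borel--Cantelli lemma, applied to a countable base of patterns and to rational $\gamma$, gives recurrence.

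By \eqref{e.dual}, it remains to prove that
\[
\bar Y_\eps:=-\eps\ln\Eb e^{-Y_\eps/\eps}\ \longrightarrow\ \min_i(w_i+\bar T_i\varphi),
\]
where the expectation is over $\eta$. For a given accuracy $\delta$, the proof of \eqref{e.upper} with $n=0$ uses $\eta$ only through \eqref{e.tight} and finitely many instances of \eqref{e.occ}. These instances fail with probability $O(e^{-l/\eps})$ for every $l$. Hence $\liminf\bar Y_\eps\ge\min_i(w_i+\bar T_i\varphi)$.

Conversely, fix $i$ and $x\in M_i$. Take $\wa$ from the pattern of Proposition \ref{p.reset}, and then a word $\wb$ with $T_{\wb}\varphi(S_{\wa}x)\le\bar T_i\varphi+\delta$. Then
\[
\max_{M_i}T_{\wa\wb}\varphi\le T_{\wa\wb}\varphi(x)+\delta\le\bar T_i\varphi+2\delta .
\]
With positive probability, $\we_{|\wa\wb|}$ is so close to $\wa\wb$ that $\Lambda_i\le\bar T_i\varphi+3\delta$. Restrict the expectation to this event, and apply Jensen's inequality and bounded convergence. This gives $\limsup\bar Y_\eps\le w_i+\bar T_i\varphi+3\delta$.
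\end{proof}

\section{Application to the Navier--Stokes equations}\label{s.ns}

Let $H$ be the space of square integrable divergence-free fields tangent to $\partial D$, with norm $\|\cdot\|$. Let $V=H\cap H_0^1$, with norm $\|\cdot\|_1$. The Stokes operator $A$ has eigenvalues $\lambda_j$, and $P_N$ is the projection onto its first $N$ eigenfunctions. In \eqref{e.ns}, $W$ is a standard Brownian motion in $\mathbb R^d$. For $K\subset V$, let $\mathcal U_T$ be the set of measurable maps $[0,T]\to K$, with the weak topology of $L^2(0,T;V)$.

\begin{assumption}\label{a.env}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $Q:\mathbb R^d\to V$ is linear, and its range contains $P_NH$.
\item $F:\Sigma\to K$ is measurable. The set $K\subset V$ is compact and convex, lies in the unit ball of $H$, and contains a neighbourhood of $0$ in $P_NH$.
\item For every $T\in\mathbb N$ and every nonempty open $G\subset\mathcal U_T$, the least integer $n\ge0$ with $(F(\beta_{n+t}\sigma))_{0\le t\le T}\in G$ has finite moments of all orders under $m$.
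\end{enumerate}
\end{assumption}

\begin{rem}
Condition (iii) holds when $F(\beta_t\sigma)$ is a stationary irreducible Markov chain on a finite set whose convex hull is $K$. Indeed, rapidly oscillating step functions with values in this finite set are dense in $\mathcal U_T$. From any initial state, with positive probability, the chain agrees with a given step function outside a set of times of arbitrarily small measure. The waiting times therefore have geometric tails. In particular, \eqref{e.tel} satisfies (ii) and (iii).
\end{rem}

Consider the controlled equation
\begin{equation}\label{e.control}
\partial_tu+\nu Au+B(u,u)=f+\rho g(t)+Q\zeta(t),\qquad g(t)\in K,
\end{equation}
with action $\frac12\int|\zeta|^2dt$. The \emph{wells} are now the minimal nonempty compact sets that are forward invariant under \eqref{e.control} for $\zeta=0$ and all measurable $g$. We define $\bar E_i$, $w_i$ and $E_i(\sigma,\cdot)$ by \eqref{e.Ebar}--\eqref{e.w}, using solutions of \eqref{e.control} on the intervals $[-n,0]$, $n\in\mathbb N$. In $\bar E_i$ the function $g$ is free. In $E_i(\sigma,\cdot)$ it is $g(t)=F(\beta_t\sigma)$.

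\begin{thm}\label{t.ns}
For every $\nu>0$ and $f\in H$ there is $N=N(D,\nu,\|f\|)$ such that the following holds under Assumption \ref{a.env}. For every $\rho\in(0,1)$ there are finitely many wells. For all $\rho$ outside a countable set, which depends on the environment only through $K$:
\begin{enumerate}[label=(\arabic*)]
\item for $m$-a.e.\ $\sigma$, the stationary measures $\mu^\eps_\sigma$ of \eqref{e.ns} satisfy the LDP in $H$ with good rate function $I_\sigma=\min_i(w_i+E_i(\sigma,\cdot))$, whose zero set is given by \eqref{e.zero};
\item the measures $\int\mu^\eps_\sigma\,m(d\sigma)$ satisfy the LDP in $H$ with good rate function $\min_i(w_i+\bar E_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem \ref{t.main} and Corollary \ref{c.random} to the time-one map.

{\it Step 1: The setting, and (H1).}
Let $X=H$, and let $Z$ be the space of $z\in C([0,1];H)\cap L^2(0,1;V)$ with $z(0)=0$. For $g\in L^2(0,1;H)$, put
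\[
z_g(t)=\int_0^te^{-\nu A(t-s)}g(s)\,ds .
\]
The linear map $g\mapsto z_g$ is compact and has dense range in $Z$. Hence $\Kc=\{z_g:g\in\mathcal U_1\}$ is compact and convex, and is a continuous image of $\mathcal U_1$. Let $\eta_n\in\Kc$ correspond to $g(t)=F(\beta_{n+t}\sigma)$. By (iii), the waiting time for each pattern has all moments.

Let $\xi_n$ be the stochastic convolution of $Q\,dW$ on $[n,n+1]$, shifted to $[0,1]$. Its Cameron--Martin space consists of the functions $h=z_{Q\zeta}$, and $|h|$ is the least $L^2$ norm of such a $\zeta$. Define $S(x,z)=z(1)+v(1)$, where
\[
\partial_tv+\nu Av+B(v+z,v+z)=f,\qquad v(0)=x .
\]
Then \eqref{e.ns} at integer times is \eqref{e.chain}. Since $Z\subset L^4((0,1)\times D)$, the standard energy estimates show that $S$ is Lipschitz on bounded sets; see \cite[Chapter 2]{KS}. For fixed $g$, parabolic smoothing shows that $S(B_R,z_g)$ is bounded in $V$. A compact subset of $Z$ is approximated by finitely many $z_g$. Thus (H1) holds with $L=0$.

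{\it Step 2: (H2) and (H3).}
The energy inequality gives (H2) with $\kappa=e^{-\nu\lambda_1}$, $C_0=\|f\|+1$ and $C_1=\|Q\|$. Put $R_0=1+C_0/(1-\kappa)$ and $h_0=1/\|Q\|$.

Let $u$ be the solution from $x\in B_{R_0}$ with force $f+g+Q\zeta$, where $g\in\mathcal U_1$ and $\|\zeta\|_{L^2}\le h_0$. Then
\[
\nu\int_0^1\|u\|_1^2dt\le R_0^2+\frac{(\|f\|+2)^2}{\nu\lambda_1} .
\]
We use the Foia\c s--Prodi argument \cite{FP}. Let $\tilde u$ be the solution from $y$ with the same force plus $g_*=\nu\lambda_{N+1}P_N(u-\tilde u)$. The difference $e=u-\tilde u$ satisfies
\[
\frac d{dt}\|e\|^2+\nu\|e\|_1^2+2\nu\lambda_{N+1}\|P_Ne\|^2\le C\nu^{-1}\|u\|_1^2\|e\|^2 .
\]
Consequently
\[
\|e(t)\|^2\le\exp(C_*-\nu\lambda_{N+1}t)\,\|x-y\|^2,\qquad0\le t\le1,
\]
where $C_*$ depends only on $D$, $\nu$ and $\|f\|$. Choose $N$ with $\exp(C_*-\nu\lambda_{N+1})\le\kappa^2$. The force $g_*$ takes values in $P_NH$ and is bounded by $C\|x-y\|$. By (i) and (ii), $z_{g_*}\in C_2\|x-y\|\Gc$ for a suitable $C_2$. This is (H3).

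{\it Step 3: The stationary family.}
Increase $N$ if necessary, and apply \cite[Theorem 4.1 and Remark 4.3]{LLSW} with $\sqrt{\eps_0}\,Q$ in place of $Q$, for a small $\eps_0$. For $\eps\le\eps_0$ there is a unique stationary measure. On a set of full measure that does not depend on $\eps$, it is the weak limit as $t\to\infty$ of the law at time $0$ of the solution started from $0$ at time $-t$.

For this solution, put $\mathcal E=\|u\|^2$. It\^o's formula gives
\begin{equation}\label{e.Ito}
d\mathcal E+c\,\mathcal E\,dt\le C\,dt+d\mathcal N,\qquad d\langle\mathcal N\rangle\le C\eps\,\mathcal E\,dt,
\end{equation}
where $\mathcal N$ is a local martingale and the constants do not depend on $\sigma$ or $\eps$. For a small fixed $a>0$, the drift of $e^{a\mathcal E/\eps}$ is at most
\[
\frac a\eps\Big(C-\frac c2\mathcal E\Big)e^{a\mathcal E/\eps}\le-e^{a\mathcal E/\eps}+e^{C'/\eps}.
\]
By localization and Fatou's lemma, $\int e^{a\mathcal E/\eps}d\mu_\sigma^\eps\le1+e^{C'/\eps}$. Hence $\mu_n^\eps=\mu^\eps_{\beta_n\sigma}$ satisfies \eqref{e.tight}, uniformly in $\sigma$.

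{\it Step 4: The period is one.}
Let $M$ be a $p$-well, for any $p$. Let $\Rc_tM$ be the set of states reached from $M$ at time $t$ by \eqref{e.control} with $\zeta=0$. This set is compact, and $\Rc_s\Rc_t=\Rc_{s+t}$. So $\Rc_tM$ is invariant under $\Rc_p$, and it contains a $p$-well. For small $t$ it lies within $\rho/(2C_2)$ of $M$, so by Lemma \ref{l.wells}(2) that well is $M$.

Thus $M\subset\Rc_tM$ for small $t$, and hence for all $t$. For $0\le t\le p$ it follows that
\[
\Rc_tM\subset\Rc_t\Rc_{p-t}M\subset M .
\]
Therefore, for every $p$, the $p$-wells are exactly the wells defined in this section. The theorem now follows from Theorem \ref{t.main} and Corollary \ref{c.random} with $p=1$.
\end{proof}

\begin{rem}\label{r.compare}
The pullback attractor $\Ac(\sigma)$ is connected, being the Hausdorff limit of the connected sets $S_{\we_n}B_{R_0}$. It meets every well. If $\ell\ge2$, it therefore contains a point outside all the wells. At such a point $E_{\Ac(\sigma)}=0$, while $I_\sigma>0$ by \eqref{e.zero}. So the lower bound with rate $E_{\Ac(\sigma)}$ is false in this case.

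This happens for small $\rho$ whenever the equation with $\rho=\eps=0$ has two exponentially stable steady states. Small disjoint balls around them are then invariant under all words of a suitable length, and each contains a well.
\end{rem}

\section{Application to the damped Sine--Gordon equation}

Now $H=L^2(D)$, $V=H_0^1(D)$, and $A=-\Delta$ with Dirichlet boundary condition. The phase space of \eqref{e.sg} is $X=V\times H$. Assumption \ref{a.env}, the wells and the quasipotentials are understood with these spaces and with the controlled version of \eqref{e.sg}.

\begin{thm}\label{t.sg}
For every $\alpha>0$ and $\varsigma\in\mathbb R$ there is $N=N(D,\alpha,\varsigma)$ such that, for every $f\in V$ and under Assumption \ref{a.env}, the conclusions of Theorem \ref{t.ns} hold for \eqref{e.sg} in $X$.
\end{thm}

\begin{proof}
Let $\mathbb S(t)$ be the semigroup of the linear damped wave equation. For small $b>0$, the norm
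\[
\|(u,v)\|_0^2=\|u\|_1^2+\|v+bu\|^2
\]
satisfies $\|\mathbb S(t)\|_0\le e^{-2ct}$ for some $c>0$. The projection $P_N$, acting on both components, is orthogonal for this norm and commutes with $\mathbb S(t)$. Choose $N$ with $|\varsigma|\le c\sqrt{\lambda_{N+1}}$. We equip $X$ with the equivalent norm
\[
\|U\|_X=A_0\|P_NU\|_0+\|(I-P_N)U\|_0,\qquad A_0=1+\frac{|\varsigma|}{c\sqrt{\lambda_1}} .
\]

Take $Z=C([0,1];X)$ and $z_g(t)=\int_0^t\mathbb S(t-s)(0,g(s))\,ds$. The map $g\mapsto z_g$ is compact from $L^2(0,1;V)$ to $Z$. Define $\Kc$, $\eta_n$ and $\xi_n$ as in Section \ref{s.ns}. Put $S(x,z)=U(1)$, where $U=(u,v)$ solves
\[
U(t)=\mathbb S(t)x+\int_0^t\mathbb S(t-s)\big(0,f-\varsigma\sin u(s)\big)\,ds+z(t).
\]
This map is Lipschitz. Since $\|\sin u\|_1\le\|u\|_1$, the integral is bounded in $D(A)\times V$ when $(x,z)$ is bounded. Thus (H1) holds with $L=\mathbb S(1)$. Since the sine is bounded, (H2) holds with $\kappa=e^{-c}$.

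For (H3) we use the feedback of \cite[Section 5]{LLSW}. Add the force $g_*=\varsigma P_N(\sin\tilde u-\sin u)$ to the equation for a second solution $\tilde u$. The difference $e=u-\tilde u$ solves
\[
\partial_{tt}e+\alpha\partial_te+Ae=-\varsigma(I-P_N)(\sin u-\sin\tilde u).
\]
Let $y_1$ and $y_2$ be the $\|\cdot\|_0$ norms of the low and high mode parts of $(e,\partial_te)$. Then
\[
y_1'\le-2cy_1,\qquad y_2'\le-2cy_2+|\varsigma|\big(\lambda_1^{-1/2}y_1+\lambda_{N+1}^{-1/2}y_2\big).
\]
Hence $A_0y_1+y_2$ decays at least like $e^{-ct}$. The force $g_*$ takes values in $P_NH$ and is bounded by a constant times the initial distance. This gives (H3), for any $R_0$ and $h_0$.

After increasing $N$ if necessary, the stationary measure is provided by \cite[Theorem 5.1]{LLSW}, again as a pullback limit. The energy $\mathcal E=\|U\|_0^2$ satisfies \eqref{e.Ito}. Steps 3 and 4 of the proof of Theorem \ref{t.ns} now apply without change.
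\end{proof}

Theorems \ref{t.ns} and \ref{t.sg} together prove Theorem \ref{t.B}.

\newcommand{\etal}{}
\begin{thebibliography}{99}

\bibitem{Ara} V. Ara\'ujo, \emph{Attractors and time averages for random maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 307--369.

\bibitem{BFZ} R. Bai, C. Feng and H. Zhao, \emph{Variational exponential estimates and stationary large deviations for SPDEs}, arXiv:2611.05830.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BC} Z. Brze\'zniak and S. Cerrai, \emph{Large deviations principle for the invariant measures of the 2D stochastic Navier--Stokes equations on a torus}, J. Funct. Anal. \textbf{273} (2017), 1891--1930.

\bibitem{CR} S. Cerrai and M. R\"ockner, \emph{Large deviations for invariant measures of stochastic reaction--diffusion systems with multiplicative noise and non-Lipschitz reaction term}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41} (2005), 69--105.

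\bibitem{CSX} Y. Chen, A. Shirikyan and S. Xiang, \emph{Large deviations from a stable steady state for damped dispersive PDEs with vanishing random kicks}, arXiv:2610.36815.

\bibitem{CK} F. Colonius and W. Kliemann, \emph{The Dynamics of Control}, Birkh\"auser, 2000.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

\bibitem{FP} C. Foia\c s and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova \textbf{39} (1967), 1--34.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{LLSW} R. Liu, K. Lu, L. Shi and B. Wang, \emph{Exponential mixing and Freidlin--Wentzell large deviation principle for Markov cocycles}, arXiv:2607.06242.

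\bibitem{Mar1} D. Martirosyan, \emph{Large deviations for stationary measures of stochastic nonlinear wave equations with smooth white noise}, Comm. Pure Appl. Math. \textbf{70} (2017), 1754--1797.

\bibitem{Mar2} D. Martirosyan, \emph{Large deviations for invariant measures of the white-forced 2D Navier--Stokes equation}, J. Evol. Equ. \textbf{18} (2018), 1245--1265.

\bibitem{Puh} A. A. Puhalskii, \emph{Large deviation limits of invariant measures}, arXiv:2006.16456.

\bibitem{SZ} L. Saloff-Coste and J. Z\'u\~niga, \emph{Merging for time inhomogeneous finite Markov chains, Part I: singular values and stability}, Electron. J. Probab. \textbf{14} (2009), 1456--1494.

\bibitem{Sow} R. Sowers, \emph{Large deviations for the invariant measure of a reaction-diffusion equation with non-Gaussian perturbations}, Probab. Theory Related Fields \textbf{92} (1992), 393--421.

\bibitem{TN} B. Touri and A. Nedi\'c, \emph{Product of random stochastic matrices}, IEEE Trans. Automat. Control \textbf{59} (2014), 437--448.

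\end{thebibliography}

\end{document}
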